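\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pred}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cE}{\mathcal{E}}

\title{On the Concentration of Negatively Dependent Sums\\ at Their True Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

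\begin{abstract}
A weighted sum of negatively dependent indicators is usually bounded as though the indicators were independent. This can inflate its variance by an arbitrarily large factor. We show that for strongly Rayleigh indicators the loss is unnecessary. The log-Laplace transform of every weighted sum is exactly a positive mixture of Bernoulli log-Laplace transforms, so the Bennett and Kearns--Saul inequalities hold with the true variance and the classical constants. We also obtain a Poisson comparison for unbounded weights, a Lindeberg central limit theorem, and, up to logarithmic factors, extensions to matrices and Lipschitz functions. A separate argument gives a Bernstein inequality for the missing mass in terms of its true variance.
\end{abstract}

\section{Introduction}

Let $\xi_1,\ldots,\xi_m$ be independent $\{0,1\}$-valued random variables, let $S=\sum_j a_j\xi_j$ with $a_j\in[0,b]$, and put $\sigma^2=\Var S$. Bennett's inequality \cite{bennett} asserts that
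\begin{equation}\label{eq:bennett}
\P(S\ge\E S+\eps)\le\exp\left(-\frac{\sigma^2}{b^2}\,h\Big(\frac{b\eps}{\sigma^2}\Big)\right)
\le\exp\left(-\frac{\eps^2}{2\sigma^2+2b\eps/3}\right),
\end{equation}
where $h(u)=(1+u)\log(1+u)-u$. One proves it by factoring the Laplace transform of $S-\E S$ into Bernoulli transforms $f_p(t)=(1-p)e^{-tp}+pe^{t(1-p)}$ and using
\begin{equation}\label{eq:bern}
\log f_p(t)\le p(1-p)\big(e^{|t|}-1-|t|\big).
\end{equation}
Other estimates of $f_p$ give other tail bounds. The best subgaussian one is the inequality of Kearns and Saul \cite{KS}, for which Berend and Kontorovich \cite{BK} gave a complete proof:
\begin{equation}\label{eq:ks}
\log f_p(t)\le K(p)\,t^2,\qquad K(p)=\frac{1-2p}{4\log((1-p)/p)},\quad K(1/2)=1/8 .
\end{equation}

The application in \cite{BK}, following McAllester and Ortiz \cite{MO}, is to the \emph{missing mass} of an iid sample $X_1,\ldots,X_n$ from a distribution $(p_1,p_2,\ldots)$ on $\N$,
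\[
U_n=\sum_{j\in\N}p_j\pred{j\notin\{X_1,\ldots,X_n\}} .
\]
These indicators are dependent, but they are negatively associated \cite{DR}, so the Laplace transform of $U_n$ is at most what it would be under independence. The same reduction is used for spanning trees, survey samples and determinantal processes.

The reduction discards all the negative covariances, and these may cancel nearly the whole variance. If $p$ is uniform on $k\gg n$ points, then $\Var U_n$ is of order $n^2/k^3$, while the independent surrogate has variance of order $n/k^2$. If $\xi$ is the determinantal process on $\mathbb Z/m\mathbb Z$ given by the projection onto $m/2$ consecutive frequencies, and $a_j=\cos(2\pi j/m)$, then $\sigma^2=1/2$, while the surrogate has variance $m/8$. Such cancellation is often the very reason for using a negatively dependent sample. One would like to know whether it persists in the tails.

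We answer this question for the \emph{strongly Rayleigh} measures of Borcea, Br\"and\'en and Liggett \cite{BBL}. These are the laws on $\{0,1\}^m$ whose generating polynomial
\[
Z(z)=\E\prod_{j=1}^m z_j^{\xi_j}
\]
does not vanish when all the $z_j$ have positive imaginary part. They include determinantal measures with Hermitian kernel, weighted random spanning trees, independent indicators conditioned on their sum, symmetric exclusion started from a fixed state, and several standard sampling designs \cite{BBL,BJ}.

For weights in $\{0,1\}$ the answer is well known: the generating function of $S$ has only real roots, so $S$ is distributed as a sum of independent Bernoulli variables. This fails for other weights. The general concentration inequalities of Pemantle and Peres \cite{PP}, Garbe and Vondr\'ak \cite{GV} and Adamczak and Polaczyk \cite{AP}, like the matrix inequalities in \cite{KyS,KKS,AP}, do not register the cancellation. In the determinantal example they allow deviations of order $\sqrt m$. Bernstein-type bounds that do register it have been found in special cases: for determinantal processes by Breuer and Duits \cite{BD} and Bardenet et al.\ \cite{BGST}, and for rejective sampling by Bertail and Cl\'emen\c{c}on \cite{BC}.

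The closest general result known to us is that of Michelen and Sahasrabudhe \cite{MS}. From a zero-free sector for the generating function they derive a Berry--Esseen bound, which in our setting has order $b/\sigma$, and with it the multivariate central limit theorem sought in \cite{GLP}. Their method, simplified in \cite{EF}, studies the modulus of the generating function along circular arcs. It could presumably give a bound of the shape (\ref{eq:bennett}) with larger constants. We prove an exact form of the angular monotonicity that underlies their argument, and deduce an identity. We then remove the dependence on the range of the weights altogether.

\section{Main results}

Until Theorem \ref{thm:mm}, $\xi=(\xi_1,\ldots,\xi_m)$ is strongly Rayleigh and \emph{homogeneous}, meaning that $\sum_j\xi_j$ equals a constant $r\ge1$. Homogeneity is no restriction. By \cite[Theorem 4.2]{BBL}, any strongly Rayleigh vector can be made homogeneous, with $r=m$, by appending $m$ coordinates, and we give these the weight $0$. The numbers
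\[
c_{ij}=-\Cov(\xi_i,\xi_j),\qquad i\ne j,
\]
are nonnegative \cite{BBL}. Homogeneity gives $\sum_{j\ne i}c_{ij}=\Var\xi_i$, so the variance of $S=\sum_ja_j\xi_j$ is
\begin{equation}\label{eq:var}
\sigma^2=\sum_{i<j}c_{ij}(a_i-a_j)^2 .
\end{equation}
We assume throughout that $\sigma>0$.

Our first theorem says that, as far as the Laplace transform is concerned, $S$ is a sum of independent Bernoulli variables taken with fractional multiplicities.

\begin{theorem}\label{thm:rep}
Suppose the weights $a_j$ lie in an interval of length $b$, and let $R$ be the difference between the largest and smallest possible values of $S$. There is a positive measure $\nu$ on $(0,1)$, of total mass $R/b$, such that
\begin{equation}\label{eq:rep}
\log\E e^{t(S-\E S)}=\int\log f_p(bt)\,\nu(dp),\qquad t\in\R .
\end{equation}
In particular, $\sigma^2=b^2\int p(1-p)\,\nu(dp)$.
\end{theorem}

Every inequality for $f_p$ therefore passes to $S$ with no loss in the variance.

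\begin{corollary}\label{cor:bennett}
In the setting of Theorem \ref{thm:rep}:
\begin{itemize}
\item[(a)] Bennett's inequality (\ref{eq:bennett}) holds for $S$ and for $-S$, with $\sigma^2=\Var S$.
\item[(b)] If $\bar p\in(0,1/2]$ is defined by $\bar p(1-\bar p)=\sigma^2/(bR)$, then
\[
\E e^{t(S-\E S)}\le\exp\big(bR\,K(\bar p)\,t^2\big),\qquad t\in\R .
\]
\end{itemize}
\end{corollary}

The constants are optimal already for independent variables. For a single indicator, part (b) is (\ref{eq:ks}).

Formula (\ref{eq:var}) suggests thinking of $S$ as a sum of independent jumps of size $\pm(a_i-a_j)$, occurring with intensity $c_{ij}$. The next theorem justifies this picture for arbitrary real weights. Let $S'$ be an independent copy of $S$, and let
\[
Y=\sum_{i<j}(a_i-a_j)(N_{ij}-N'_{ij}),
\]
where all the $N_{ij},N'_{ij}$ are independent Poisson variables with means $c_{ij}$. Note that $Y$ and $S-S'$ have the same variance.

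\begin{theorem}\label{thm:poisson}
For all real weights and all $t\in\R$,
\begin{itemize}
\item[(a)] $\displaystyle\E e^{t(S-S')}\le\E e^{tY}=\exp\Big(2\sum_{i<j}c_{ij}\big[\cosh (t(a_i-a_j))-1\big]\Big)$,
\item[(b)] $\displaystyle|\E e^{\ii tS}|^2\le\E e^{\ii tY}=\exp\Big(-2\sum_{i<j}c_{ij}\big[1-\cos (t(a_i-a_j))\big]\Big)$.
\end{itemize}
\end{theorem}

By Jensen's inequality, (a) also bounds $\E e^{t(S-\E S)}$. For instance, if $\sum_{i<j}c_{ij}|a_i-a_j|^k\le k!\,\sigma^2\beta^{k-2}/2$ for all $k\ge2$, then $\log \E e^{t(S-\E S)}\le\sigma^2t^2/(1-\beta |t|)$ for $|t|<1/\beta$, and hence
\[
\P(|S-\E S|\ge\eps)\le2\exp\left(-\frac{\eps^2}{4\sigma^2+2\beta\eps}\right).
\]
The scale $\beta$ reflects only the differences of weights between correlated coordinates, and can be far smaller than $b$. The same differences govern the central limit theorem.

\begin{theorem}\label{thm:clt}
Consider a sequence of homogeneous strongly Rayleigh vectors and real weights. If, for every $\eps>0$,
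\[
\frac1{\sigma^2}\sum_{i<j}c_{ij}(a_i-a_j)^2\pred{|a_i-a_j|>\eps\sigma}\longrightarrow0,
\]
then $(S-\E S)/\sigma$ converges in distribution to a standard normal variable.
\end{theorem}

For independent indicators this is Lindeberg's condition. Unlike the central limit theorems of \cite{Sosh,GLP,MS}, it does not require $\sigma$ to be large compared with the range of the weights.

The true variance also controls matrix sums and nonlinear functions. Write $H_r=1+1/2+\cdots+1/r$.

\begin{theorem}\label{thm:matrix}
Let $b=\max_{i,j}\|a_i-a_j\|$, where the weights are as follows.
\begin{itemize}
\item[(a)] If the $a_j$ are Hermitian $d\times d$ matrices, with the operator norm, and $\sigma^2=\|\E(S-\E S)^2\|$, then
\[
\P\big(\lam_{\max}(S-\E S)\ge\eps\big)\le d\exp\left(-\frac1{12}\min\Big\{\frac{\eps^2}{\sigma^2},\frac{\eps}{b\sqrt{H_r}}\Big\}\right).
\]
\item[(b)] Let the $a_j$ be Euclidean vectors and $\sigma^2=\E\|S-\E S\|^2$. Suppose that $|F(x)-F(y)|\le\|a_i-a_j\|$ whenever $x,y$ lie in the support of $\xi$ and differ exactly in coordinates $i$ and $j$. Then
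\[
\P\big(F(\xi)\ge\E F(\xi)+\eps\big)\le\exp\left(-\frac1{32H_r}\min\Big\{\frac{\eps^2}{\sigma^2},\frac{2\eps}{b}\Big\}\right).
\]
\end{itemize}
\end{theorem}

We were not able to remove the factors involving $H_r$, and we do not know whether they are needed.

If a sample is drawn from a finite population by a strongly Rayleigh design, the indicators of the unsampled points are again strongly Rayleigh. All of the above then applies to the missing mass. The indicators in $U_n$, however, need not be strongly Rayleigh.\footnote{For $n=2$ and $p=(0.1,0.1,0.8)$, the generating polynomial of the observed set violates the necessary condition $\partial_1Z\,\partial_2Z\ge Z\,\partial_1\partial_2Z$ at $z_3=1/5$.} We treat them by a separate, elementary argument, which does not give sharp constants. Put
\[
b_-=\min\Big\{\max_jp_j,\ \frac1n\Big\},\qquad b_+=\min\Big\{\max_jp_j,\ \frac{\log(en)}n\Big\}.
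\]

\begin{theorem}\label{thm:mm}
There is a universal constant $c>0$ such that, for every distribution on $\N$, every $n\ge2$ and every $\eps>0$,
\[
\P\big(\pm(U_n-\E U_n)\ge\eps\big)\le2\exp\left(-c\min\Big\{\frac{\eps^2}{\Var U_n},\frac{\eps}{b_\pm}\Big\}\right).
\]
\end{theorem}

The bounds of \cite{MO,BK} have a variance factor of order $1/n$. Those of Ben-Hamou, Boucheron and Ohannessian \cite{BBO} adapt to the distribution, but their variance factors can exceed $\Var U_n$ by an unbounded ratio, as they do in the uniform example above.

\section{Proofs}

We use two closure properties from \cite{BBL}: the strongly Rayleigh property survives conditioning on the value of a coordinate, and it survives replacing $\xi$ by $\one-\xi$. By homogeneity, adding a constant to all the weights changes $S$ only by a constant. Homogeneity also lets us rotate the variables of $Z$ together, which gives
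\begin{equation}\label{eq:half}
Z(z)\ne0\quad\text{if the $z_j$ are nonzero and their arguments lie in an interval of length $<\pi$.}
\end{equation}

Suppose that $a_j\in[0,b]$, and put $L(t)=\E e^{tS}=Z(e^{ta_1},\ldots,e^{ta_m})$. By (\ref{eq:half}), $L$ has no zeros in the strip $|\Im t|<\pi/b$. The key to Theorem \ref{thm:rep} is the following monotonicity.

\begin{lemma}\label{lem:pick}
If $0<\Im t<\pi/b$, then $\Im\big(L'(t)/L(t)\big)\ge0$.
\end{lemma}

\begin{proof}
Let $y=\Im t$ and $z_j=e^{ta_j}$. For $\theta\in[0,b]$, let $P_\theta(u)$ be the polynomial obtained from $Z(z)$ by replacing $z_j$ with $uz_j$ whenever $a_j>\theta$. Then $P_\theta(1)=L(t)\ne0$. Since $a_j=\int_0^b\pred{a_j>\theta}\,d\theta$,
\begin{equation}\label{eq:layer}
\frac{L'(t)}{L(t)}=\sum_ja_j\frac{z_j\,\partial_jZ(z)}{Z(z)}=\int_0^b\frac{P_\theta'(1)}{P_\theta(1)}\,d\theta .
\end{equation}

We claim that $P_\theta$ has no roots in the open lower half-plane. Let $\arg u=-\phi$ with $0<\phi<\pi$, and measure arguments from the direction $y\theta$. The variables with $a_j>\theta$ then have arguments in $[-\phi,\,y(b-\theta)-\phi]$, and the others have arguments in $[-y\theta,0]$. The smallest interval containing these two intervals has length
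\[
\max\{y(b-\theta),\ yb-\phi,\ \phi,\ y\theta\}<\pi ,
\]
so the claim follows from (\ref{eq:half}). Summing over the roots $\rho$ of $P_\theta$, we get
\[
\Im\frac{P_\theta'(1)}{P_\theta(1)}=\sum_\rho\Im\frac1{1-\rho}=\sum_\rho\frac{\Im\rho}{|1-\rho|^2}\ge0,
\]
and (\ref{eq:layer}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
We may assume that $a_j\in[0,b]$. Let $s_0$ be the smallest possible value of $S$, and define
\[
g(w)=\frac{L'}{L}\Big(\frac{\log w}{b}\Big)-s_0,\qquad w\in\C\setminus(-\infty,0].
\]
This function is analytic, and by Lemma \ref{lem:pick} it has nonnegative imaginary part on the upper half-plane. For real $t$, $L'(t)/L(t)$ is the mean of $S$ under the law tilted by $e^{tS}$. Hence $g$ increases from $0$ to $R$ on $(0,\infty)$.

A function that is nonnegative on $(0,\infty)$ and has such an analytic extension is of the form
\[
g(w)=\alpha_0+\alpha_1w+\int_{(0,\infty)}\frac{w}{w+s}\,\tau(ds),
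\]
with $\alpha_0,\alpha_1\ge0$ and $\tau$ a positive measure \cite[Theorem 6.2]{SSV}. The limits of $g$ at $0$ and $\infty$ force $\alpha_0=\alpha_1=0$ and give $\tau$ total mass $R$. Let $\nu$ be the image of $\tau/b$ under $s\mapsto p=1/(1+s)$. Then, for real $t$,
\[
\frac{L'(t)}{L(t)}-\E S=g(e^{bt})-g(1)=b\int\Big(\frac{pe^{bt}}{1-p+pe^{bt}}-p\Big)\nu(dp)
=\int\frac{d}{dt}\log f_p(bt)\,\nu(dp).
\]
Integrating in $t$ gives (\ref{eq:rep}), and differentiating at $t=0$ gives the variance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bennett}]
(a) Inserting (\ref{eq:bern}) into (\ref{eq:rep}) yields
\[
\log\E e^{t(S-\E S)}\le\frac{\sigma^2}{b^2}\big(e^{b|t|}-1-b|t|\big).
\]
Apply Markov's inequality with $|t|=b^{-1}\log(1+b\eps/\sigma^2)$.

(b) By (\ref{eq:ks}) and (\ref{eq:rep}), the log-Laplace transform is at most $b^2t^2\int K\,d\nu$. Now
\[
K(p)=\frac18\left(\int_0^1\frac{ds}{1-s^2+4s^2p(1-p)}\right)^{-1}.
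\]
A harmonic mean of positive affine functions is concave, so $K$ is a concave function of $p(1-p)$. The $\nu$-average of $p(1-p)$ is $\sigma^2/(bR)$, and Jensen's inequality gives $\int K\,d\nu\le(R/b)K(\bar p)$.
\end{proof}

We turn to arbitrary weights. A \emph{ternary form} $P$ of degree $r$ is a homogeneous polynomial in three variables. The Helton--Vinnikov theorem \cite{HV}, as stated in \cite{LPR}, concerns real ternary forms with $P(1,0,0)=1$ such that $s\mapsto P(s,u,v)$ has only real roots for all real $u,v$. It says that any such form equals $\det(sI+uA+vB)$ for some real symmetric $r\times r$ matrices $A,B$. The idea of using it to transfer determinantal inequalities to hyperbolic polynomials is due to Gurvits \cite{Gur}.

\begin{lemma}\label{lem:hv}
For $x,y\in\R^m$ there are real symmetric $r\times r$ matrices $A,B$ with
\[
Z(s\one+ux+vy)=\det(sI+uA+vB),\qquad s,u,v\in\C .
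\]
Moreover, $\tr AB=T(x,y)$, $\tr A^2=T(x,x)$ and $\tr B^2=T(y,y)$, where
\[
T(x,y)=\sum_jx_jy_j\,\E\xi_j-\sum_{i<j}c_{ij}(x_i-x_j)(y_i-y_j).
\]
\end{lemma}

\begin{proof}
For real $u,v$ and nonreal $s$, all coordinates of $s\one+ux+vy$ lie in the same open half-plane, so $Z$ does not vanish there. Thus the Helton--Vinnikov theorem applies. Take logarithms at $s=1$ and apply $-\partial_u\partial_v$ at $u=v=0$. The determinant gives $\tr AB$, while $Z$ gives
\[
\sum_jx_jy_j\E\xi_j-\Cov\Big(\sum_jx_j\xi_j,\sum_jy_j\xi_j\Big),
\]
which is $T(x,y)$ by the bilinear form of (\ref{eq:var}). The other two traces are computed in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Since $\lam\le e^{\lam-1}$, an $r\times r$ matrix $M$ with nonnegative eigenvalues satisfies $\det M\le\exp(\tr M-r)$.

(a) Apply Lemma \ref{lem:hv} with $x_j=e^{ta_j}$ and $y_j=e^{-ta_j}$. We have $\det(sI+A)=Z(s\one+x)>0$ for all $s\ge0$, so $A$ is positive definite, and likewise $B$. Hence $AB$ has positive eigenvalues, and
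\[
\E e^{t(S-S')}=Z(x)Z(y)=\det AB\le\exp\big(T(x,y)-r\big).
\]
Here $x_jy_j=1$ and $(x_i-x_j)(y_i-y_j)=2-2\cosh(t(a_i-a_j))$, which gives the claim.

(b) Take $x_j=\cos ta_j$ and $y_j=\sin ta_j$, and put $M=(A-\ii B)(A+\ii B)$. This matrix is positive semidefinite and has trace $\tr A^2+\tr B^2$. Therefore
\[
|\E e^{\ii tS}|^2=|Z(x+\ii y)|^2=\det M\le\exp\big(T(x,x)+T(y,y)-r\big).
\]
It remains to note that $x_j^2+y_j^2=1$ and $(x_i-x_j)^2+(y_i-y_j)^2=2-2\cos(t(a_i-a_j))$.
\end{proof}

Theorems \ref{thm:clt} and \ref{thm:matrix} are proved by exposing coordinates, as in \cite{PP}, and choosing the order to suit the problem, as in \cite{GV}. The additional ingredient is part (c) of the next lemma, which controls how the conditional \emph{variance} moves.

Fix $i$ with $p=\E\xi_i\in(0,1)$, and let $v=p(1-p)$. The numbers $\pi_j=c_{ij}/v$, $j\ne i$, form a probability vector. Let $D$ equal $a_j-a_i$ with probability $\pi_j$, and write $\av{\cdot}$ for averages over $D$ and over an independent copy $D'$. For $e\in\{0,1\}$, let $\mu^e$ and $V^e$ be the mean and variance of $S$ given $\xi_i=e$.

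\begin{lemma}\label{lem:pin}
With this notation:
\begin{itemize}
\item[(a)] $\mu^0-\mu^1=\av D$.
\item[(b)] For distinct $j,k\ne i$, $\ -\E\Cov(\xi_j,\xi_k\mid\xi_i)=c_{jk}+v\pi_j\pi_k$.
\item[(c)] $|V^0-V^1|\le\av{D^2}-\av D^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\ne i$ we have $\E[\xi_j\mid\xi_i=0]-\E[\xi_j\mid\xi_i=1]=\pi_j$. This gives (a), and it gives (b) by the law of total covariance.

For (c) we may assume that $a_i=0$. Write $Z=Z_0+z_iZ_1$, where $Z_0,Z_1$ do not involve $z_i$, and put $\Phi=Z_0/Z_1$. Apply Lemma \ref{lem:hv} with $x=a$ and $y$ the $i$th coordinate vector. Since $\det(I+wB)=1+pw$ for all $w$, we have $B=\beta\beta^{\top}$ for a nonzero vector $\beta$. For small $u$, the matrix determinant lemma gives
\[
Z(\one+ua)+wZ_1(\one+ua)=\det(I+uA)\big(1+w\,q(u)\big),\qquad q(u)=\beta^\top(I+uA)^{-1}\beta .
\]
Thus $1+\Phi(\one+ua)=1/q(u)$. By the Cauchy--Schwarz inequality,
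\[
2q'(0)^2-q(0)q''(0)=2(\beta^\top A\beta)^2-2\|\beta\|^2\|A\beta\|^2\le0,
\]
so $(1/q)''(0)\le0$. In other words, $\sum_{j,k}a_ja_k\,\partial_j\partial_k\Phi(\one)\le0$.

Now $\log\Phi(e^{ta_1},\ldots,e^{ta_m})$ differs by a constant from
\[
\log\E[e^{tS}\mid\xi_i=0]-\log\E[e^{tS}\mid\xi_i=1],
\]
and $\partial_j\Phi(\one)/\Phi(\one)=\pi_j$. Differentiating twice at $t=0$, we obtain
\[
V^0-V^1=\frac{\sum_{j,k}a_ja_k\,\partial_j\partial_k\Phi(\one)}{\Phi(\one)}+\sum_j\pi_ja_j^2-\Big(\sum_j\pi_ja_j\Big)^2\le\av{D^2}-\av D^2 .
\]
Passing from $\xi$ to $\one-\xi$ leaves $\pi$ unchanged and interchanges $V^0$ and $V^1$. This gives the other half of (c).
\end{proof}

\noindent{\bf Remark:} Summing over real coordinates extends (c) to complex or Euclidean weights, with variance $\E\|S-\E S\|^2$ and right-hand side $\av{\|D\|^2}-\|\av D\|^2$. For Hermitian weights, with variance $\E(S-\E S)^2$, we apply this to the vectors $a_jx$ for each $x\in\C^d$. The result is $\pm(V^0-V^1)\preceq\av{D^2}-\av D^2$ in the semidefinite order.

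\begin{proof}[Proof of Theorem \ref{thm:clt}]
Assume that $\sigma=1$ and $a_1\le\cdots\le a_m$. Fix $\eps>0$, and denote the sum in the hypothesis by $\eta$. Let $\mathcal F_i$ be generated by $\xi_1,\ldots,\xi_i$. At step $i$ we apply Lemma \ref{lem:pin} to the law of $(\xi_i,\ldots,\xi_m)$ given $\mathcal F_{i-1}$, writing $v_i,D_i$ for $v,D$. (If $\xi_i$ is determined by $\mathcal F_{i-1}$, set $v_i=D_i=0$.) Because of the ordering, $D_i\ge0$. By Lemma \ref{lem:pin}(a), the increments $d_i$ of the martingale $\E[S\mid\mathcal F_i]$ satisfy
\[
|d_i|\le\av{D_i},\qquad\E[d_i^2\mid\mathcal F_{i-1}]=v_i\av{D_i}^2 .
\]
Put $Q=\sum_iv_i\av{D_i}^2$, so that $\E Q=1$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, whose nesting condition is not needed when the limiting variance is constant, it suffices to show that $Q\to1$ in $L^1$ and that $\sum_i\E d_i^2\pred{|d_i|>2\eps}\to0$.

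For an even function $w$ with $w(0)=0$, define
\[
\cE_i(w)=-\sum_{i<j<k}\Cov(\xi_j,\xi_k\mid\mathcal F_i)\,w(a_k-a_j),\qquad 0\le i\le m .
\]
Lemma \ref{lem:pin}(b) shows that
\begin{equation}\label{eq:drop}
\cE_{i-1}(w)-\E[\cE_i(w)\mid\mathcal F_{i-1}]=v_i\gamma_i(w),\qquad
\gamma_i(w)=\av{w(D_i)}-\tfrac12\av{w(D_i-D_i')} .
\end{equation}
As $\cE_m(w)=0$, it follows that $\E\sum_iv_i\gamma_i(w)=\cE_0(w)$. We use this for two choices of $w$.

First let $w(x)=(|x|-\eps)_+^2$, so that $\cE_0(w)\le\eta$. For $x,y\ge0$ we have
\[
(|x-y|-\eps)_+\le|(x-\eps)_+-(y-\eps)_+| .
\]
Hence $\frac12\av{w(D_i-D_i')}$ is at most the variance of $(D_i-\eps)_+$, and so $\gamma_i(w)\ge\av{(D_i-\eps)_+}^2$. Therefore
\begin{equation}\label{eq:big}
\E\sum_iv_i\av{(D_i-\eps)_+}^2\le\eta .
\end{equation}
If $|d_i|>2\eps$, then $\av{D_i}>2\eps$, and consequently $\av{D_i}\le2\av{(D_i-\eps)_+}$. Thus (\ref{eq:big}) gives $\sum_i\E d_i^2\pred{|d_i|>2\eps}\le4\eta\to0$.

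Next let $w(x)=|e^{\ii x}-1|^2$, and put $G=\sum_iv_i\gamma_i(w)$. Here $\gamma_i(w)=|\av{e^{\ii D_i}}-1|^2\le\av{D_i}^2$, so $G\le Q$. Since $0\le x^2-w(x)\le\eps^2x^2/12+x^2\pred{|x|>\eps}$,
\[
\E(Q-G)=1-\E G=1-\cE_0(w)\le\eps^2/12+\eta .
\]
By (\ref{eq:drop}), $G-\E G$ is the sum of the martingale differences $\cE_i(w)-\E[\cE_i(w)\mid\mathcal F_{i-1}]$. By (\ref{eq:var}), $\cE_i(w)$ is the conditional variance of $\sum_je^{\ii a_j}\xi_j$ given $\mathcal F_i$. Given $\mathcal F_{i-1}$ it takes at most two values. By Lemma \ref{lem:pin}(c) for complex weights, these differ by at most
\[
\av{w(D_i)}\le\av{\min\{D_i^2,4\}}\le2\eps\av{D_i}+4\av{(D_i-\eps)_+} .
\]
Together with (\ref{eq:big}) and $\E Q=1$, this gives $\Var G\le8\eps^2+32\eta$. Altogether,
\[
\E|Q-1|\le2(\eps^2/12+\eta)+\sqrt{8\eps^2+32\eta}.
\]
Let $\eta\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
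We reveal the $r$ elements of $\{j:\xi_j=1\}$ in uniformly random order. When $s$ elements remain hidden, their conditional law is strongly Rayleigh and homogeneous with sum $s$. Let $p_i$ be its marginals. The next element is $i$ with probability $p_i/s$, and revealing it conditions this law on $\xi_i=1$. In what follows, $\E_s$ denotes expectation over this one step. Let $V$ and $V'$ be the conditional variances of $S$ before and after the step. They are matrices in case (a) and scalars in case (b).

Apply Lemma \ref{lem:pin} at the coordinate $i$. Let $W_i=\av{D^2}$ in case (a) and $W_i=\av{\|D\|^2}$ in case (b), with $W_i=0$ if $p_i\in\{0,1\}$. Then $\|W_i\|\le b^2$, and (\ref{eq:var}), which also holds for matrix and vector weights, gives
\begin{equation}\label{eq:sumW}
\sum_ip_i(1-p_i)W_i=2V .
\end{equation}
In case (a), the law of total variance shows that when $i$ is revealed,
\[
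V'-V=-(1-p_i)(V^0-V^1)-p_i(1-p_i)\av D^2 .
\]
By Lemma \ref{lem:pin}(c) and the remark after it, $\pm(V'-V)\preceq(1-p_i)W_i$. The same holds in case (b). If $\pm M\preceq W$, then $M=W^{1/2}CW^{1/2}$ with $\|C\|\le1$, and so $M^2\preceq\|W\|W$. Combining this with (\ref{eq:sumW}), we find that $J=V'-\E_sV'$ satisfies
\begin{equation}\label{eq:fluct}
\|J\|\le2b^2,\qquad\E_sJ^2\preceq\E_s(V'-V)^2\preceq\frac{2b^2}{s}V .
\end{equation}

(a) Let $\mu,\mu'$ be the conditional means of $S$ before and after the step, and put $\delta=\mu'-\mu$. When $i$ is revealed, $\delta=-(1-p_i)\av D$, so $\|\delta\|\le b$. Also $\E_sV'=V-\E_s\delta^2$. Fix $0<\lam\le1/(6b\sqrt{H_r})$, and put $\kappa_s=2+36\lam^2b^2H_s\in[2,3]$, where $H_0=0$.

The matrix $\Gamma=\lam\delta+\kappa_{s-1}\lam^2J$ has mean zero and norm at most $1$. We use the inequality $e^x\le1+x+x^2$ on $[-1,1]$, the operator monotonicity of the logarithm, and (\ref{eq:fluct}), to get
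\[
\log\E_se^\Gamma\preceq\E_s\Gamma^2\preceq2\lam^2\E_s\delta^2+\frac{36\lam^4b^2}{s}V .
\]
Lieb's concavity theorem implies that $\E\tr e^{M+\Gamma}\le\tr\exp(M+\log\E e^\Gamma)$ for any fixed Hermitian $M$ \cite[Corollary 3.3]{Tropp}. Take $M=\lam(\mu-\E S)+\kappa_{s-1}\lam^2\E_sV'$. Since $\kappa_{s-1}\ge2$, the terms in $\E_s\delta^2$ may be dropped, and
\[
\E_s\tr\exp\big(\lam(\mu'-\E S)+\kappa_{s-1}\lam^2V'\big)\le\tr\exp\big(\lam(\mu-\E S)+\kappa_s\lam^2V\big).
\]
Iterating over the $r$ steps gives $\E\tr e^{\lam(S-\E S)}\le d\,e^{3\lam^2\sigma^2}$. Now apply Markov's inequality with $\lam=\min\{\eps/(6\sigma^2),\,1/(6b\sqrt{H_r})\}$.

(b) Now let $\mu,\mu'$ be the conditional means of $F(\xi)$, and again put $\delta=\mu'-\mu$. Strongly Rayleigh measures have the stochastic covering property \cite{PP}. In the homogeneous case, this says that the laws given $\xi_i=1$ and given $\xi_i=0$ can be coupled so that the second configuration arises from the first by moving the element $i$ to a random site $j$. Comparing marginals shows that $j$ has law $\pi$. Hence, when $i$ is revealed, $|\delta|\le(1-p_i)\av{\|D\|}\le b$. By (\ref{eq:sumW}), $\E_s\delta^2\le2V/s$.

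Fix $0<\lam\le1/(8bH_r)$ and put $\kappa_s=8H_s$, so that $\kappa_s\lam b\le1$. Then $\Gamma=\lam\delta+\kappa_{s-1}\lam^2J$ has mean zero and $|\Gamma|\le3\lam b\le1$. By (\ref{eq:fluct}),
\[
\log\E_se^\Gamma\le\E_s\Gamma^2\le\frac{4\lam^2(1+\kappa_{s-1}^2\lam^2b^2)}{s}V\le\frac{8\lam^2}{s}V .
\]
Since $\E_sV'\le V$, we conclude that $\E_s\exp(\lam\mu'+\kappa_{s-1}\lam^2V')\le\exp(\lam\mu+\kappa_s\lam^2V)$. Iterating gives
\[
\E e^{\lam(F(\xi)-\E F(\xi))}\le e^{8H_r\lam^2\sigma^2}.
\]
Finally, take $\lam=\min\{\eps/(16H_r\sigma^2),\,1/(8bH_r)\}$.
\end{proof}

It remains to treat the missing mass. Let $N_j$ be the number of occurrences of $j$ in the sample, and put
\[
q_j=(1-p_j)^n,\qquad h_j=p_j(1-p_j)^{n-1},\qquad w_j=p_j^2q_j\min\{1,n^2p_j^2\}.
\]
Note that $h_j\le b_-$. Below, $C$ denotes a universal constant that may change from line to line.

\begin{lemma}\label{lem:lower}
For $n\ge2$,
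\[
n\Var h_{X_1}+\sum_{j:\,p_j\le1/2}w_j\le C\Var U_n .
\]
\end{lemma}

\begin{proof}
Expanding $\pred{N_j=0}=\prod_i\big[(1-p_j)-(\pred{X_i=j}-p_j)\big]$ gives the Hoeffding decomposition
\[
U_n=\sum_{I\subseteq\{1,\ldots,n\}}(-1)^{|I|}\sum_jp_j(1-p_j)^{n-|I|}\prod_{i\in I}(\pred{X_i=j}-p_j),
\]
in which the terms indexed by different sets $I$ are orthogonal. The singletons contribute $n\Var h_{X_1}$ to the variance. If $|I|=k\ge2$, the corresponding term has second moment
\[
\sum_{j,l}p_jp_l(1-p_j)^{n-k}(1-p_l)^{n-k}\big(p_j\pred{j=l}-p_jp_l\big)^k .
\]
For even $k$ all the summands are nonnegative. Keeping only those with $j=l$, we obtain
\[
\Var U_n\ge n\Var h_{X_1}+\sum_jp_j^2q_j\,\P(N_j\in\{2,4,6,\ldots\}).
\]
If $1/n\le p_j\le1/2$, then $N_j$ is even with probability at least $1/2$ and zero with probability at most $1/e$. If $p_j<1/n$, then $\P(N_j=2)\ge n^2p_j^2/(4e)$. The lemma follows.
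\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mm}]
We remove the linear part of $U_n$ before appealing to negative association. Put $M_j=(N_j-1)_+$. The identity
\[
p_j\pred{N_j=0}=h_j-h_jN_j+h_jM_j+(p_j-h_j)\pred{N_j=0}
\]
shows that $U_n$ differs by a constant from $T_1+T_2+T_3$, where
\[
T_1=-\sum_{i=1}^nh_{X_i},\qquad T_2=\sum_jh_jM_j,\qquad T_3=\sum_j(p_j-h_j)\pred{N_j=0}.
\]
Let $\psi_k(\lam)=\log\E e^{\lam(T_k-\E T_k)}$, and suppose that $|\lam|\le1/b_-$. Since $T_1$ is a sum of independent terms and $|\lam|h_j\le1$, we have $\psi_1(\lam)\le\lam^2n\Var h_{X_1}$.

The counts $N_j$ are negatively associated \cite{DR}, and the summands of each of $T_2$ and $T_3$ are all monotone in the same direction. Hence $\psi_2$ and $\psi_3$ are at most the sums of the log-Laplace transforms of their centered summands. For $T_2$, put $s=|\lam|h_j\le1$. Then $np_js\le C$: if $b_-=1/n$, this holds because $n^2p_j^2(1-p_j)^{n-1}\le C$, and otherwise because $np_j\le1$. Using $M_j^2\le N_j(N_j-1)$, we bound the $j$th contribution by
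\[
\frac{s^2}2\E\big[N_j(N_j-1)e^{sN_j}\big]\le\frac{s^2}2\,n^2p_j^2\,e^{2s}\exp\big(np_j(e^s-1)\big)\le C\lam^2h_j^2n^2p_j^2\le C\lam^2w_j .
\]
For $T_3$, note that $0\le p_j-h_j\le p_j\min\{1,np_j\}$. The $j$th contribution is therefore at most $\lam^2w_je^{\lam_+p_j}$, where $\lam_+=\max\{\lam,0\}$.

Now let $-c_0/b_-\le\lam\le c_0/b_+$, with $c_0\le1/6$ to be chosen. H\"older's inequality gives
\[
\log\E e^{\lam(U_n-\E U_n)}\le\frac13\sum_{k=1}^3\psi_k(3\lam)\le C\lam^2\Big(n\Var h_{X_1}+\sum_jw_je^{3\lam_+p_j}\Big).
\]
Call $j$ \emph{heavy} if $p_j>\min\{1/2,\,4\log(en)/n\}$. If $j$ is not heavy, then $p_j\le4b_+$, so $e^{3\lam_+p_j}\le e^2$. By Lemma \ref{lem:lower}, these indices and the term $n\Var h_{X_1}$ together contribute at most $C\lam^2\Var U_n$. If there is a heavy index, then $b_-=1/n$, so $|\lam|\le c_0n$ and
\[
\lam^2\sum_{j\text{ heavy}}w_je^{3\lam_+p_j}\le\lam^2\sum_{j\text{ heavy}}p_je^{-np_j/2}\le c_0^2n^2\max\{e^{-n/4},(en)^{-2}\}\le Cc_0^2 .
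\]
Choosing $c_0$ to be a sufficiently small universal constant, we arrive at
\[
\E e^{\lam(U_n-\E U_n)}\le2\exp\big(C\lam^2\Var U_n\big),\qquad-c_0/b_-\le\lam\le c_0/b_+ .
\]
Markov's inequality with $\lam=\pm\min\{\eps/(2C\Var U_n),\,c_0/b_\pm\}$ completes the proof.
\end{proof}

\end{document}
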